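\documentclass[aps,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Precession of bent vortex lines in trapped superfluids beyond logarithmic accuracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the motion of a vortex line in a superfluid trapped in all three directions, to all orders in the trapping potential and including the constant that accompanies the usual large logarithm. The superfluid can be relativistic and can have any equation of state. The vortex core enters through a single length, fixed by the energy of a straight vortex in the bulk. For any axisymmetric trap we obtain a variational principle for the precession and Kelvin-wave frequencies. For any spherical trap we eliminate the bulk flow in closed form, in terms of the digamma function of a radial operator. For a Gross-Pitaevskii condensate of radius $R$ and healing length $\xi$ in an isotropic harmonic trap, the precession frequency is $1.628\,(\hbar/mR^2)\ln(1.59R/\xi)$, up to terms suppressed by inverse powers of the logarithm and with no adjustable parameter. We also give the corresponding result for the unitary Fermi gas, and two-sided bounds for oblate condensates.
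\end{abstract}
\maketitle

\section{Introduction}

A quantized vortex is a thin line surrounded by a flow that fills the whole superfluid. When the line is displaced from the center of a trapped cloud, it bends and circles the axis of the trap. This precession has been seen in nearly spherical and in oblate Bose condensates \cite{Anderson,Freilich}, and in a strongly interacting Fermi gas \cite{Ku}.

Its frequency has the form $(\hbar/mR^2)\ln(CR/\xi)$ times a number, where $R$ is the size of the cloud and $\xi$ is the healing length. The logarithm is only about four in practice, so the constant $C$ matters. The coefficient of the logarithm follows from a local analysis \cite{RP}, which Svidzinsky and Fetter carried out for bent lines in the Gross-Pitaevskii (GP) model \cite{SF}. The constant does not. As Anglin stressed, it requires the flow in the entire cloud, a problem that he solved for a linear density ramp in two dimensions \cite{Anglin}. In three dimensions the Hamiltonian structure of the problem is known \cite{Ruban}, but the treatments of trapped Kelvin waves that we know of use an estimated cutoff \cite{SF,Fetter} or a fitted core parameter \cite{Koens}. For a spherical GP cloud, Ref.~\cite{Feder} quotes the estimate $\frac85(\hbar/mR^2)\ln(1.96R/\xi)$.

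Esposito, Krichevsky and Nicolis \cite{EKN} freed the problem from the GP model by using the effective field theory (EFT) of Ref.~\cite{HNP}. They treated a straight vortex in a cylindrical cloud, to first order in the potential. Since a confining potential is never weak at the edge, their frequencies depend on an undetermined infrared cutoff. They left open both this cutoff and the bending of the line.

Here we address both. We first obtain the force on a line of any shape, without expanding in the potential [Eq.~\eqref{force}]. Our main results are a variational principle for the normal modes in any axisymmetric trap [Eqs.~\eqref{Q} and \eqref{max}], a closed form for the mode equation in any spherical trap [Eq.~\eqref{Ksph}], and the resulting constants for harmonic traps [Eqs.~\eqref{GP}, \eqref{UFG} and \eqref{oblate}]. We also correct a factor $3/2$ in the frequencies of Ref.~\cite{EKN}. We work throughout at leading order in the gradient expansion.

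\vspace{1em}
\noindent{\it Conventions:} We use $\hbar=c=1$ and a mostly plus metric. The vortex has unit winding, and a positive frequency means rotation in the sense of its flow. The digamma function is $\psi$, and $\gamma_E$ is Euler's constant.

\section{The trapped action}\label{action}

We use the scalar description of the superfluid \cite{Son}, which is dual to the two-form description of Refs.~\cite{EKN,HNP}:
\begin{equation}
S=\int d^4x\sqrt{-g}\,P(\mu,\vec x)\,,\qquad \mu=\sqrt{-g^{\alpha\beta}\partial_\alpha\phi\,\partial_\beta\phi}\,.
\end{equation}
The explicit dependence on $\vec x$ is the trap. A potential coupled to the density gives $P=P_0(\mu-V(\vec x))$, with $P_0$ the pressure. We also allow a fixed metric $ds^2=-N^2dt^2+A^2d\vec x^{\,2}$, with $N$ and $A$ independent of time. This includes the interior of any static spherical star.

Set $\phi=-\mu_0t+\theta$ and expand in derivatives of $\theta$, keeping the trap exactly. Up to a constant,
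\begin{equation}\label{L}
\mathcal L=-n\,\dot\theta-\tfrac12W\,|\nabla\theta|^2\,,\qquad
n=A^3\,\partial_\mu P\,,\qquad W=\frac{N^2A}{\mu_0}\,\partial_\mu P\,,
\end{equation}
where $\partial_\mu P=\partial P/\partial\mu$ is evaluated at $\mu=\mu_0/N$. In flat space $n$ is the number density and $W=n/\mu_0$. In the non-relativistic limit $\mu_0$ becomes the mass $m$ of a boson or of a Cooper pair. Our general formulas assume no relation between $n$ and $W$, so they also cover an isotropic coupling of the trap to the square of the velocity.

The core is described by a length $\ell(\vec x)$. Take a homogeneous superfluid with the parameters found at $\vec x$. We define $\ell$ by writing the grand-canonical energy per unit length of a straight vortex, out to a large radius $b$, as
\begin{equation}\label{ell}
\pi W\ln(b/\ell)\,.
\end{equation}
Thus $\ell$ is a bulk property, like the equation of state. In the GP model $\ell=\xi/1.464$, where $\xi=1/(\sqrt2\,mc_s)$ and $c_s$ is the sound speed \cite{PS}.

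Let $R$ be the shortest macroscopic scale, and let $\epsilon=\ell/R$, with $\ell\sim1/mc_s$. Up to logarithms, the line moves at a speed $v\sim\epsilon c_s$. The terms left out of Eq.~\eqref{L} are then small, for the following reasons.
\begin{itemize}
\item The term $\dot\theta^2$ is of relative order $v^2/c_s^2\sim\epsilon^2$. So is $\dot\theta|\nabla\theta|^2$, whose leading part averages to zero around the line.
\item Terms with more gradients are of relative order $\ell^2/\rho^2$ at a distance $\rho$ from the line. They renormalize operators on the line and leave a remainder of order $\epsilon^2$.
\item On the line itself, the operator without derivatives is fixed by Eq.~\eqref{ell}. We assume a core with no slow internal modes, symmetric under rotations about the line and under reflection in its normal plane. There is then no operator with a single spatial derivative.
\end{itemize}

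We take $W$ to be smooth inside the cloud and to vanish as a positive power of the distance from its edge, where we impose zero flux. The gradient expansion fails in a thin surface layer, of relative width $\epsilon^{2/3}$ in the GP model. Our integrals converge at the edge, and we make the usual Thomas-Fermi assumption that this layer contributes only positive powers of $\epsilon$. All power corrections are dropped from now on.

\section{Force on a curved line}

Let $\vec X(s,t)$ be the line, with arclength $s$, unit tangent $\hat t$ and curvature vector $\vec\kappa=\partial_s\hat t$. The phase jumps by $2\pi$ across a surface bounded by the line. Up to a total derivative, the first term in Eq.~\eqref{L} therefore gives $2\pi$ times the number of particles swept by that surface. Its variation is $2\pi\int dt\,ds\;n\,\delta\vec X\cdot(\hat t\times\dot{\vec X})$. The single-valued part of $\theta$ drops out of this term, and is fixed by
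\begin{equation}\label{laplace}
\nabla\cdot(W\nabla\theta)=0\,.
\end{equation}
The equation of motion thus has the Hamiltonian form of Ref.~\cite{Ruban},
\begin{equation}\label{eom}
2\pi n\,\hat t\times\dot{\vec X}=\frac{\delta E}{\delta\vec X}\,,\qquad
E=\lim_{a\to0}\bigg[\frac12\int_{\rho>a}d^3x\,W|\nabla\theta|^2+\pi\int ds\,W\ln\frac a\ell\bigg]\,,
\end{equation}
where the line integral implements Eq.~\eqref{ell}. No infrared cutoff is needed.

Let us compare with Ref.~\cite{EKN}. For a straight line and a weak potential, $\delta W=-\bar nV/m^2c_s^2$. The change in energy per unit length is $\frac12\int d^2x_\perp\,\delta W/|\vec x_\perp-\vec X|^2$ plus a local term, which is their effective potential. Our kinetic term, however, is $\pi\bar n\,\epsilon_{ab}X^a\dot X^b$ up to orientation, while theirs has the coefficient $2\pi\bar n/3$. That value comes from inserting a straight line into the three-dimensional Kalb-Ramond term. The variation then includes an endpoint term proportional to the length of the line, which cancels a third of the Magnus force. The frequencies of Ref.~\cite{EKN} should therefore be multiplied by $2/3$. The harmonic one then agrees with the result of Ref.~\cite{SF} for a cylindrical cloud.

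We now compute $\delta E/\delta\vec X$. Use polar coordinates $(\rho,\varphi)$ in the planes normal to the line. The volume element contains a factor $1-\vec\kappa\cdot\vec\rho$, so the weight in $E$ is $W(1+\vec g\cdot\vec\rho+\dots)$, with
\begin{equation}
\vec g=\nabla_\perp\ln W-\vec\kappa\,.
\end{equation}
By Eq.~\eqref{laplace}, the first correction to $\theta=\varphi$ obeys $\nabla_\perp^2\theta_1=-\vec g\cdot\hat\varphi/\rho$. This gives the familiar expansion \cite{RP,SF}
\begin{equation}\label{near}
\theta=\varphi+\theta_0(s)+\vec\rho\cdot\vec q+\dots\,,\qquad
\vec q=\vec u+\tfrac12(\hat t\times\vec g)\ln\rho\,.
\end{equation}
The vector $\vec u(s)$ is fixed only by the global solution.

A normal displacement $\delta\vec X$ changes $E$ in three ways. We list the coefficients of $\pi W\,\delta\vec X\,ds$.
\begin{enumerate}
\item The tube $\rho=a$ moves outward by $\delta\vec X\cdot\hat\rho$. On it, the weighted energy density is $\frac12W(a^{-2}+\vec g\cdot\hat\rho/a+2\hat\varphi\cdot\vec q/a)+O(\ln^2a)$. Integrating over $\varphi$ gives $\hat t\times\vec q-\frac12\vec g$.
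\item The phase changes. By Eq.~\eqref{laplace}, only the surface term $-\oint W\,\delta\theta\,\partial_\rho\theta$ remains. Here $\delta\theta\simeq-\delta\vec X\cdot\hat\varphi/a$ and $\partial_\rho\theta\simeq\hat\rho\cdot(\vec q+\frac12\hat t\times\vec g)$. This again gives $\hat t\times\vec q-\frac12\vec g$.
\item The line integral changes, giving $\vec g\ln(a/\ell)-\nabla_\perp\ln\ell$.
\end{enumerate}
Since $2\hat t\times\vec q=2\hat t\times\vec u-\vec g\ln a$ on the tube, the cutoff cancels in the sum:
\begin{equation}\label{force}
\frac{\delta E}{\delta\vec X}=\pi W\Big[2\,\hat t\times\vec u-(1+\ln\ell)\,\vec g-\nabla_\perp\ln\ell\Big]\,.
\end{equation}
The unit of length in the logarithms cancels between the first two terms. The remaining task is to find $\vec u$.

\section{Vortex precession in three dimensions}

\subsection{Axisymmetric traps}

From now on $(\rho,\varphi,z)$ are cylindrical coordinates about the axis of the trap. A vortex on the axis is stationary, with $\theta=\varphi$. Displace it by a small amount $X(z)\,\hat x$, and write to linear order
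\begin{equation}
\theta=\varphi+F(\rho,z)\,\frac{\sin\varphi}{\rho}\,,\qquad F(0,z)=X(z)\,.
\end{equation}
With subscripts denoting derivatives, Eq.~\eqref{laplace} becomes
\begin{equation}\label{Feq}
\partial_\rho\Big(\frac W\rho F_\rho\Big)+\partial_z\Big(\frac W\rho F_z\Big)=\frac{W_\rho}{\rho^2}\,F\,.
\end{equation}
Near the axis this implies
\begin{equation}\label{Fnear}
F=X+\rho^2\big(\tfrac12g\ln\rho+\beta\big)+\dots\,,\qquad Wg=W_{\rho\rho}X-(WX')'\,,
\end{equation}
for some function $\beta(z)$. Background quantities in one-dimensional expressions are evaluated on the axis.

Comparing with Eq.~\eqref{near}, we have $\vec g=g\,\hat x$ and $\vec u=\beta\,\hat y$. The tilt of the normal planes affects this identification only at second order. Equation \eqref{force} becomes $\delta E/\delta X=\pi KX$, where
\begin{equation}\label{K}
KX=-W\big[2\beta+(1+\ln\ell)\,g+X\,\partial_\rho^2\ln\ell-X'\,\partial_z\ln\ell\big]\,.
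\end{equation}
The same operator governs displacements along $y$. A shape $X(z)$ therefore rotates rigidly about the axis at frequency $\omega$ if
\begin{equation}\label{eigen}
KX=-2\,\omega\,n\,X\,.
\end{equation}

The operator $K$ is nonlocal because of $\beta$. It nevertheless derives from the local functional
\begin{align}\label{Q}
Q[F]=\lim_{a\to0}\bigg\{&\int_{\rho>a}\frac{d\rho\,dz}{\rho}\Big[W\big(F_\rho^2+F_z^2\big)+\frac{W_\rho}{\rho}F^2\Big]\notag\\
&+\int dz\Big[\big(WX'^2+W_{\rho\rho}X^2\big)\Big(\ln\frac a\ell-\frac12\Big)-WX^2\,\partial_\rho^2\ln\ell\Big]\bigg\}\,,
\end{align}
in which $X=F(0,z)$. We claim that
\begin{equation}\label{min}
\int dz\,X\,KX=\min_{F(0,z)=X}Q[F]\,.
\end{equation}

To show this, let $F$ solve Eq.~\eqref{Feq}, and let $\tilde F$ be any trial function with axis value $\tilde X$. Integrate by parts in the bilinear form $Q[\tilde F,F]$. The terms at the edge vanish. The bulk integral leaves only a term at $\rho=a$, and the two lines of Eq.~\eqref{Q} give respectively
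\begin{equation}
-\int dz\,W\tilde X\big(g\ln a+\tfrac12g+2\beta\big)\,,\qquad
\int dz\,W\tilde X\Big[g\Big(\ln\frac a\ell-\frac12\Big)+X'\partial_z\ln\ell-X\partial_\rho^2\ln\ell\Big]\,.
\end{equation}
Their sum is $\int dz\,\tilde XKX$. Hence $K$ is symmetric, $Q[F]=\int dz\,XKX$, and $Q[\tilde F,F]=0$ whenever $\tilde X=0$. In the latter case write $\tilde F=\rho\chi$. After dropping the total derivative $\partial_\rho(W\chi^2)$,
\begin{equation}
Q[F+\rho\chi]-Q[F]=\int\rho\,d\rho\,dz\;W\Big(\chi_\rho^2+\chi_z^2+\frac{\chi^2}{\rho^2}\Big)\ge0\,.
\end{equation}
This establishes Eq.~\eqref{min}, where any $\chi$ of finite energy is admissible.

The normal modes are thus the stationary points of a Rayleigh quotient. The precession frequency is its largest stationary value:
\begin{equation}\label{max}
\omega_p=\max_F\;\frac{-Q[F]}{2\int dz\,nX^2}\,.
\end{equation}
As always in the EFT, only shapes that vary slowly on the scale of the core are allowed. For these, the limit in Eq.~\eqref{Q} amounts to cutting off the bulk integral at $\rho=\sqrt e\,\ell$ and keeping only the last term of the line integral.

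The choice $F=1$ translates a straight vortex and its flow rigidly. This is the flow behind the first-order potential of Ref.~\cite{EKN}. Evaluated with the full density, it gives a lower bound on $\omega_p$. In particular, if $W$ decreases and $\ell$ does not decrease away from the axis, then $Q[1]<0$. The precession is then in the sense of the flow, whatever the equation of state and however much the line bends.

\subsection{Spherical traps}

Now let $n$, $W$ and $\ell$ be arbitrary functions of the radius $r\le R$. Define
\begin{equation}
D=-\frac1W\,\partial_r\,r^2W\,\partial_r\,,\qquad\langle f,h\rangle=\int_0^Rdr\,W\!fh\,.
\end{equation}
With zero flux at the edge, $D$ is the non-negative self-adjoint operator with quadratic form $\int dr\,r^2Wf'^2$. The modes have definite parity, $X(-z)=(-1)^\eta X(z)$ with $\eta=0,1$, so we can restrict to $z=r>0$. On the axis $W_{\rho\rho}=W'/r$, and Eq.~\eqref{Fnear} gives the differential identity
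\begin{equation}\label{rg}
D(X/r)=rg\,.
\end{equation}

Let $\vartheta$ be the polar angle, and set $\zeta=\cos\vartheta$ and $F=r\,\Phi(r,\zeta)$. Equation \eqref{laplace} reads
\begin{equation}
D\Phi=(1-\zeta^2)\,\partial_\zeta^2\Phi\,,\qquad \Phi(r,1)=X/r\,.
\end{equation}
The functions $(1-\zeta^2)P_j'(\zeta)$, with $P_j$ the Legendre polynomials, are eigenfunctions of $(1-\zeta^2)\partial_\zeta^2$ with eigenvalues $-\Lambda_j$, where $\Lambda_j=j(j+1)$. The expansion coefficients of $\zeta^\eta$ in these functions are $(2j+1)/\Lambda_j$ for $j=1+\eta,\,3+\eta,\dots$, and zero otherwise. All sums below run over these $j$. Using Eq.~\eqref{rg}, the solution is
\begin{equation}\label{Phi}
\Phi=\zeta^\eta\,\frac Xr-\sum_j\frac{2j+1}{\Lambda_j}\,(1-\zeta^2)P_j'(\zeta)\,\frac1{D+\Lambda_j}\,(rg)\,.
\end{equation}

To extract $\beta$ we separate the logarithm by writing
\begin{equation}\label{split}
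\frac1{D+\Lambda_j}=\frac1{\Lambda_j}-\frac{D}{\Lambda_j(D+\Lambda_j)}\,.
\end{equation}
The first term produces a sum that vanishes at $\zeta=\pm1$ and is mapped to $-\zeta^\eta$ by $(1-\zeta^2)\partial_\zeta^2$. With $t_\pm=(1\pm\zeta)/2$, it must be
\begin{equation}
\sum_j\frac{2j+1}{\Lambda_j^2}(1-\zeta^2)P_j'=-t_-\ln t_--(-1)^\eta\,t_+\ln t_+\simeq\frac{\vartheta^2}2\Big(\ln\frac2\vartheta+\frac12-\eta\Big)
\end{equation}
for small $\vartheta$. In the second term of Eq.~\eqref{split} we can take $\vartheta\to0$ term by term, because $|P_j'|\le P_j'(1)=\Lambda_j/2$. It contributes $\frac12\vartheta^2\,\Sigma_\eta(D)(rg)$ to $\Phi$, where
\begin{equation}\label{Sigma}
\Sigma_\eta(D)=\sum_j\frac{2j+1}{\Lambda_j}\,\frac D{D+\Lambda_j}
=\gamma_E+\ln2-\eta+\frac12\sum_\pm\psi\Big(\frac34+\frac\eta2\pm\frac12\sqrt{\tfrac14-D}\,\Big)\,.
\end{equation}
The last equality follows by partial fractions from $D+\Lambda_j=(j+\frac12)^2-(\frac14-D)$.

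Finally, the first term of Eq.~\eqref{Phi} contributes $\zeta^\eta X(r)\simeq X(z)+\frac{\rho^2}{2z}(X'-\eta X/z)$ to $F$. Setting $\vartheta\simeq\rho/r$, we recover the logarithm in Eq.~\eqref{Fnear} and find
\begin{equation}
2\beta=\frac1r\Big(X'-\eta\frac Xr\Big)-g\Big(\ln2r+\frac12-\eta\Big)+\frac1r\,\Sigma_\eta(D)(rg)\,.
\end{equation}
Substituting into Eq.~\eqref{K},
\begin{equation}\label{Ksph}
\frac{KX}{W}=g\Big(\ln\frac{2r}{\ell}-\frac12-\eta\Big)-\frac1r\,\Sigma_\eta(D)(rg)-\frac1r\Big(X'-\eta\frac Xr\Big)+\frac{\ell'}{\ell}\Big(X'-\frac Xr\Big)\,.
\end{equation}
Together with Eq.~\eqref{eigen}, this is a closed one-dimensional equation for the vortex modes of any spherical superfluid. No expansion in the inverse logarithm has been made.

There are two immediate checks. For a rigid tilt, $X=r$ and $\eta=1$, every term vanishes, as rotational symmetry requires. For a wave number $k\gg1/r$, we have $g\to k^2X$ and $\Sigma_\eta\to\ln kr+\gamma_E-\eta$, so that
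\begin{equation}
\omega\to-\frac{Wk^2}{2n}\Big[\ln\frac2{k\sqrt e\,\ell}-\gamma_E\Big]\,.
\end{equation}
This is Kelvin's dispersion relation with core radius $\sqrt e\,\ell$. In the GP model this radius is $1.126\,\xi$, the value that Roberts obtained from the microscopic equation \cite{Roberts}.

\subsection{Isotropic harmonic trapping}

Consider a non-relativistic polytrope in an isotropic harmonic trap. In units where $R=1$,
\begin{equation}
W=n/m\propto w^\nu\,,\qquad\ell=\ell_0/\sqrt w\,,\qquad w=1-r^2\,.
\end{equation}
The GP model has $\nu=1$. The unitary Fermi gas has $\nu=3/2$, and its $\ell(r)$ follows from scale invariance.

Let $L=\ln(R/\ell_0)$. The only $L$-dependent term of $KX$ is $LWg$. At large $L$ the modes therefore obey $g=-\lambda X$, that is,
\begin{equation}\label{leading}
wX''-2\nu rX'+2\nu X=\lambda\,wX\,.
\end{equation}
For $\nu=1$ this is the equation of Ref.~\cite{SF}. First-order perturbation theory in the rest of Eq.~\eqref{Ksph} gives
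\begin{equation}
\omega=\frac{\lambda}{2mR^2}\big[L+c+O(1/L)\big]\,.
\end{equation}
For an even mode normalized to $\langle X,X\rangle=1$, the constant is
\begin{align}\label{c}
c&=\Big\langle X,\Big[\ln\big(2r\sqrt w\big)-\frac12\Big]X\Big\rangle+\frac1\lambda\Big\langle X,\frac{X'}r+\frac{X-rX'}{w}\Big\rangle+\lambda\sum_{j\ \rm odd}\frac{2j+1}{\Lambda_j}\,G_j\,,\\
G_j&=\big\langle rX,(D+\Lambda_j)^{-1}\,rX\big\rangle\,.\notag
\end{align}
In the last term we moved one factor of $D$ onto $X/r$ and used Eq.~\eqref{rg}. There is no boundary term at the origin, where $(D+\Lambda_j)^{-1}rX=O(r\ln r)$.

We evaluate Eq.~\eqref{c} for the nodeless mode in the Appendix. For the GP model we find $\lambda=3.256$ and $c=0.083(2)$. In terms of the central healing length, and up to the $O(1/L)$ term,
\begin{equation}\label{GP}
\omega_p=\frac{1.628}{mR^2}\,\ln\frac{1.59\,R}{\xi}\,.
\end{equation}
For the unitary gas we find $\lambda=4.209$ and $c=-0.126(3)$, so that
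\begin{equation}\label{UFG}
\omega_p=\frac{2.105}{mR^2}\,\ln\frac{0.88\,R}{\ell_0}\,,
\end{equation}
with $m$ the mass of a pair. A measurement of this frequency would thus determine the core energy \eqref{ell} of a strongly coupled vortex. In both cases the line bends outward. At large $L$, its ends are about $1.7$ times as far from the axis as its midpoint.

\subsection{Other aspect ratios}

For a spheroidal harmonic trap, measure $\rho$ and $z$ in units of the radii $R_\perp$ and $R_z$, and let $L=\ln(R_\perp/\ell_0)$. The aspect ratio enters Eq.~\eqref{max} only through a factor $\alpha=R_\perp^2/R_z^2$, which multiplies the following part of $Q$:
\begin{equation}
\int_{\rho>\sqrt e\,\ell}\frac{d\rho\,dz}\rho\,WF_z^2\ \ge0\,.
\end{equation}
At fixed $L$, the product $mR_\perp^2\omega_p$ is therefore a non-increasing function of $\alpha$. The spherical value bounds it from above for all oblate traps.

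For a lower bound, take $F=F(\rho)$. Integrating over $z$ replaces $W$ by a column weight $\tilde W_0(1-\rho^2)^\sigma$, with $\sigma=\nu+\frac12$. Equation \eqref{Feq} becomes hypergeometric, and the solution regular at the edge is
\begin{equation}
F\propto\rho^2\,{}_2F_1(a_+,a_-;\sigma;1-\rho^2)\,,\qquad a_\pm=\tfrac12\big(1+\sigma\pm\sqrt{1+\sigma^2}\big)\,.
\end{equation}
Its expansion at the axis is
\begin{equation}
F=1-\sigma\rho^2\big(\ln\rho-k_\sigma-\tfrac12\big)+\dots\,,\qquad k_\sigma=-\gamma_E-\tfrac12\big[\psi(a_+)+\psi(a_-)\big]\,.
\end{equation}
The bulk integral in $Q$ then equals $2\sigma\tilde W_0(\ln a-k_\sigma)$.

For the GP model, normalize $W=1-\rho^2-z^2$ and integrate over $z>0$. Then $\tilde W_0=2/3$, $k_{3/2}=0.6567$, and the line integral is $-2(\ln a+L+\ln2-1)$. This gives $mR_\perp^2\omega_p\ge\frac32(L+k_{3/2}+\ln2-1)$. Every oblate condensate with $R_z\gg\xi$ therefore obeys
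\begin{equation}\label{oblate}
\frac32\ln\frac{2.076\,R_\perp}{\xi}\ \le\ mR_\perp^2\,\omega_p\ \le\ 1.628\,\ln\frac{1.59\,R_\perp}{\xi}+O(1/L)\,.
\end{equation}
At $R_\perp/\xi=100$ the two explicit expressions are $8.00$ and $8.25$.

The same solution provides a test against published numerics. A cylindrical GP cloud has $\sigma=1$, $k_1=1.1114$, and a line term $-2(\ln a+L)$. Hence $mR_\perp^2\omega_p=L+k_1=\ln(8.90\,R_\perp/2\xi)$. The constant adopted in Ref.~\cite{Middelkamp} to match the numerical Bogoliubov spectrum is $8.88$.

A bound that includes bending follows from $F=X(z)+b\rho^{3/2}$. For the GP model, with $w=1-z^2$, the $b$-dependent part of $Q$ is $\frac{5\pi}{32}b^2-\frac83b\int_0^1dz\,w^{3/4}X$. Minimizing over $b$ gives, for any $\alpha$ and any even $X$,
\begin{equation}
2mR_\perp^2\omega_p\int_0^1\!dz\,wX^2\ge\int_0^1\!dz\Big[2X^2(L+\ln w)-\alpha\,wX'^2(L-1+\ln w)\Big]+\frac{512}{45\pi}\Big(\int_0^1\!dz\,w^{3/4}X\Big)^2.
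\end{equation}
For $\alpha=1$ and the nodeless solution of Eq.~\eqref{leading}, this yields $c\ge0.06$. It does not use the Legendre expansion, and it lies just below the value $0.083$ found above.

\section{Discussion}

We end with three remarks.

First, Eqs.~\eqref{min} and \eqref{Ksph} are exact for the leading-order action. The size of the corrections to that action rests on the power counting and the assumptions of Sec.~\ref{action}. We have not proved error estimates for any microscopic model.

Second, the condensate of Ref.~\cite{Anderson} has $R/\xi\simeq32.8$ and a trap frequency of $7.8$~Hz \cite{Feder}. Equation \eqref{GP} gives $1.53$~Hz, while the estimate of Ref.~\cite{Feder} gives $1.58$~Hz. The GP simulation in that paper gives $1.61$~Hz at a displacement of $0.27R$, or $1.49$~Hz after removing the finite-displacement factor quoted there. The constant under the logarithm therefore does not explain the higher measured value, $1.8\pm0.1$~Hz. Excited modes need larger clouds. For the two-node mode, Eqs.~\eqref{leading} and \eqref{c} give $\lambda=-9.48$ and $c\simeq-1.9$. This means $2.2$~Hz for the same cloud, well below the $3.63$~Hz reported in Ref.~\cite{Feder}. Since $L+c$ is only about $2$ there, the neglected terms are more important, but we have not shown that they account for the difference.

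Third, in flat space and for a trap that couples only to the density, $W/n=1/\mu_0$ exactly. For given profiles $n$ and $\ell$, all relativistic effects then reduce to the replacement $m\to\mu_0$. This extends to all orders in the potential, and to bent lines, a cancellation noticed in Ref.~\cite{EKN}. In a gravitational field $W/n$ varies with position, and Eqs.~\eqref{eigen}, \eqref{max} and \eqref{Ksph} apply as written. For a self-gravitating star one would have to add the metric perturbation sourced by the vortex.

\appendix*
\section{Evaluation of the constants}

Inserting $X=\sum_ka_kr^{2k}$ into Eq.~\eqref{leading} gives
\begin{equation}
(2k+2)(2k+1)\,a_{k+1}=\big[(2k-1)(2k+2\nu)+\lambda\big]a_k-\lambda\,a_{k-1}\,,\qquad a_{-1}=0\,.
\end{equation}
Regularity at $r=1$ selects the rapidly decreasing solution. Its ratios $p_k=a_k/a_{k-1}$ satisfy
\begin{equation}
p_k=\frac{\lambda}{(2k-1)(2k+2\nu)+\lambda-(2k+2)(2k+1)\,p_{k+1}}\,,\qquad\lambda=2\nu+2p_1\,.
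\end{equation}
A few iterations give the first rows of Table~\ref{tab}. The local terms in Eq.~\eqref{c} are then short sums of beta functions and their derivatives.

We bound the $G_j$ from both sides. Let $y=rX$. For any $f$, and for any $J$ that vanishes at both endpoints,
\begin{equation}
2\langle y,f\rangle-\int_0^1\!dr\,W\big(r^2f'^2+\Lambda_jf^2\big)\ \le\ G_j\ \le\ \frac1{\Lambda_j}\Bigg[\langle y,y\rangle-\frac{\big(\int_0^1dr\,y'J\big)^2}{\int_0^1dr\,(J'^2+\Lambda_jJ^2/r^2)/W}\Bigg]\,.
\end{equation}
The lower bound is the Ritz principle. For the upper bound, let $f_*=(D+\Lambda_j)^{-1}y$ and write $G_j=\int dr\,[(Wy+J')f_*+Jf_*']$. The Cauchy-Schwarz inequality gives
\begin{equation}
G_j\le\int_0^1\frac{dr}{W}\Big[\frac{(Wy+J')^2}{\Lambda_j}+\frac{J^2}{r^2}\Big]\,,
\end{equation}
and it remains to optimize the normalization of $J$.

For $j=1,3$ we take $f=r(b_1+b_2\ln r)$ and optimize the two coefficients. We take $J=r^{3/2}wW$ for $j=1$, and $J=r^2wW$ for $j=3$. For $j\ge5$ it suffices to use Jensen's inequality and $D\ge0$:
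\begin{equation}
\frac{30}{30+\bar D}\,\frac{\langle y,y\rangle}{\Lambda_j}\le\frac{\langle y,y\rangle}{\Lambda_j+\bar D}\le G_j\le\frac{\langle y,y\rangle}{\Lambda_j}\,,\qquad\bar D=\frac{\langle ry',ry'\rangle}{\langle y,y\rangle}\,.
\end{equation}
The sum of $(2j+1)/\Lambda_j^2$ over odd $j\ge5$ is $\pi^2/12-115/144$. Table~\ref{tab} collects the results.

\begin{table}[h]
\caption{Ingredients of Eq.~\eqref{c} for the nodeless mode, with $\langle X,X\rangle=1$. Intervals are rounded outward.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcc}
 & $\nu=1$ & $\nu=3/2$\\ \hline
$\lambda$ & $3.25635$ & $4.20923$\\
$a_1/a_0$ & $0.62818$ & $0.60462$\\
$a_2/a_0$ & $0.10849$ & $0.11324$\\
$a_3/a_0$ & $0.00869$ & $0.01032$\\
$a_4/a_0$ & $0.00040$ & $0.00056$\\
$\langle X,X\ln r\rangle$ & $-1.1338$ & $-1.2721$\\
$\langle X,X\ln w\rangle$ & $-0.3901$ & $-0.2945$\\
$\langle X,X'/r\rangle$ & $1.1781$ & $1.1573$\\
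$\langle X,(X-rX')/w\rangle$ & $0.9434$ & $0.9609$\\
$\langle y,y\rangle$ & $0.2607$ & $0.2122$\\
$\bar D$ & $2.40$ & $2.20$\\
$G_1$ & $[0.1043,\,0.1045]$ & $[0.0848,\,0.0850]$\\
$G_3$ & $[0.0197,\,0.0200]$ & $[0.0161,\,0.0163]$\\
$\sum_{j\ge5}(2j+1)G_j/\Lambda_j$ & $[0.0057,\,0.0063]$ & $[0.0047,\,0.0051]$\\ \hline
$c$ & $[0.081,\,0.085]$ & $[-0.129,\,-0.124]$
\end{tabular}
\end{ruledtabular}
\end{table}

\end{document}
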